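\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{problem}{Open problem}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}

\title{The one-dimensional forgetful polymer is ballistic\\ at the critical decay rate}
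\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the weakly self-avoiding walk on $\Z$ in which two visits to the same site, at times $i<j$, are penalized by a factor $\exp(-\beta (j-i)^{-p})$. The ballistic regime of this model is predicted to end at $p=1$. We prove that at $p=1$ the walk is ballistic for every $\beta>0$: it obeys a functional law of large numbers, with a speed $v$ that satisfies $0<v<\beta/2$. The proof shows that the energy of a fold in the path is logarithmic in its size, with a coefficient that grows as the walk slows down.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the classical weakly self-avoiding walk, each self-intersection of a simple random walk costs a fixed energy $\beta>0$. On $\Z$, any amount of such repulsion stretches the path: Greven and den Hollander~\cite{gh} proved that the end-to-end distance grows linearly, at a deterministic speed, and K\"onig~\cite{konig} proved a central limit theorem. These proofs rely on the energy being a function of the local times.

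In the \emph{forgetful} (or \emph{elastic}) polymer, a self-intersection that closes a loop of length $k$ costs only $\beta k^{-p}$, and the local times no longer determine the energy. The prediction that comes from the work of Caracciolo, Parisi and Pelissetto~\cite{cpp} is that an $n$-step polymer on $\Z$ has size about $n^\nu$, where
\begin{equation}
\label{eq:prediction}
\nu=1 \text{ if } p\le 1, \qquad \nu=2-p \text{ if } 1<p<\tfrac32, \qquad \nu=\tfrac12 \text{ if } p\ge\tfrac32;
\end{equation}
see~\cite[Chapter~4]{dh} for background. Van der Hofstad, den Hollander and Slade~\cite{hhs} used the lace expansion to prove diffusive behaviour for $p>3/2$ and small $\beta$. At the other end, Kennedy~\cite{kennedy} used a real-space renormalization to prove ballistic behaviour for slowly decaying penalties, provided that $\beta$ is large. We know of no published proof of ballisticity for all $\beta>0$ at any $p>0$. (For walks with other kinds of long-range self-repulsion, see~\cite{pss,ss}.) The question is most delicate at $p=1$, where~\eqref{eq:prediction} leaves room both for a logarithmic correction and for a phase transition in $\beta$.

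Here is a heuristic account of the case $p=1$. Suppose that the polymer travels at speed $v$, and then folds back on itself for a distance $A$. Each arm of the fold spends time about $1/v$ at a site at distance $x$ from the tip, and the visits of the two arms are about $2x/v$ steps apart. So the energy of the fold is about
\begin{equation}
\label{eq:heuristic}
\beta\sum_{x=1}^A \frac{v^{-2}}{2x/v}\approx\frac{\beta}{2v}\log A .
\end{equation}
This competes with the entropy $\log A$ of the position of the tip, just as for a domain wall in the one-dimensional Ising model with inverse-square interaction~\cite{thouless,fs,accn}. That model is disordered at high temperature. For the polymer, however, there is a feedback. If $\beta/(2v)\le 1$, then folds occur on all scales; folds reduce the speed; and a lower speed makes larger folds more expensive. This suggests that the polymer slows down until $\beta/(2v)>1$, and is then stretched on all larger scales, however small $\beta$ may be.

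We prove that this is what happens. The main obstacle is that~\eqref{eq:heuristic} assumes that the local times of the two arms are spread evenly. We have to rule out, before knowing that the speed is positive, that each arm spends most of its time at sites which the other arm passes through quickly.

\section{Model and main results}
\label{sec:model}

A \emph{walk} of length $|\omega|=n\ge0$ is a sequence $\omega=(\omega_0,\dots,\omega_n)$ in $\Z$ with $\omega_0=0$ and $|\omega_{i+1}-\omega_i|=1$. For parameters $\beta>0$ and $p\ge0$, set
\[
H(\omega):=\sum_{0\le i<j\le n}\frac{\ind{\omega_i=\omega_j}}{(j-i)^p},\qquad
Z_n:=\sum_{|\omega|=n}e^{-\beta H(\omega)},\qquad
\Q_n(\omega):=\frac{e^{-\beta H(\omega)}}{Z_n}.
\]
We have $Z_{m+n}\le Z_mZ_n$ and $1\le Z_n\le2^n$. Hence $\mu:=\lim_{n\to\infty}Z_n^{1/n}\in[1,2]$ exists, and
\begin{equation}
\label{eq:fekete}
Z_n\ge\mu^n,\text{ for all } n.
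\end{equation}

\begin{theorem}
\label{thm:main}
Let $p=1$ and $\beta>0$. There exist $v=v(\beta)\in(0,1)$ and $c>0$ such that, for every $\eps>0$,
\begin{equation}
\label{eq:lln}
\Q_n\Bigl(\min_{\sigma\in\{-1,1\}}\,\max_{0\le k\le n}|\omega_k-\sigma vk|>\eps n\Bigr)=O(n^{-c}),\text{ as } n\to\infty.
\end{equation}
In particular, $|\omega_n|/n\to v$ in probability. Moreover, $Z_n=\mu^nn^{o(1)}$, and
\begin{equation}
\label{eq:speed-bound}
v<\beta/2 .
\end{equation}
\end{theorem}

\begin{remarks}
\label{rems:main}
\begin{enumerate}[label=(\roman*),wide]
\item The law of large numbers~\eqref{eq:lln} also holds for $0\le p<1$. That case is much simpler, and we treat it in Section~\ref{sec:slower}. So the polymer is ballistic, at every coupling, in the whole range in which~\eqref{eq:prediction} gives $\nu=1$.
\item The bound~\eqref{eq:speed-bound} is the condition $\beta/(2v)>1$ of the heuristic. It resembles the inequality of Aizenman and Newman~\cite{an} for inverse-square percolation. For $p=0$, by contrast, the speed is of order $\beta^{1/3}$ as $\beta\to0$~\cite{hhk}.
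\item The speed is identified as $\E X/\E T$, where $X$ and $T$ are the span and the length of a random irreducible bridge (see Section~\ref{sec:renewal}). These variables have heavy tails: Proposition~\ref{prop:strict} shows that $\E X^r=\infty$ for $r\ge\beta/v-1$.
\end{enumerate}
\end{remarks}

The last remark raises a question that we do not address.

\begin{problem}
For $p=1$, determine the fluctuations of $|\omega_n|-vn$. Are they Gaussian exactly when $\beta/v\ge3$?
\end{problem}

We take $p=1$ from now until Section~\ref{sec:slower}. Section~\ref{sec:apriori} sets up the renewal structure, and shows that cutting a walk costs very little. Section~\ref{sec:fold} proves the lower bound in~\eqref{eq:heuristic}. In Section~\ref{sec:speed} we deduce that the speed is positive, prove~\eqref{eq:speed-bound}, and complete the proof of Theorem~\ref{thm:main}. A Fourier estimate, which gives the upper bound in~\eqref{eq:heuristic}, is in Appendix~\ref{sec:appendix}.

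The positive constants $c$ and $C$ may depend on $\beta$ and on other fixed parameters, and may change from line to line. A quantity is \emph{negligible in $A$} if it is $O(\exp(-A^\eta))$ for some $\eta>0$. This property survives multiplication by $\exp(A^{o(1)})$, and replacement of $A$ by a positive power of $A$.

\section{Bridges and a priori estimates}
\label{sec:apriori}

\subsection{Renewal structure}
\label{sec:renewal}

The \emph{weight} of a walk is $w(\omega):=\mu^{-|\omega|}e^{-\beta H(\omega)}$, and the weight of a set of walks is the sum of their weights. A set is called negligible if its weight is. For $|\omega|=n$, we write $\omega[i,j]$ for the segment between times $i$ and $j$, translated to start at $0$, and $\bar\omega_i:=\omega_{n-i}-\omega_n$ for the reversal. Weights are invariant under reversal and reflection. The \emph{range} of $\omega$ is $\max_i\omega_i-\min_i\omega_i$. We also set
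\[
\ell_\omega(y):=\#\{1\le i\le n:\omega_i=y\},\qquad q(\omega):=\sum_{y\in\Z}\ell_\omega(y)^2 .
\]
The concatenation of two walks satisfies
\begin{equation}
\label{eq:concat}
w(\omega\omega')=w(\omega)w(\omega')e^{-\beta I(\bar\omega,\omega')},\quad\text{where}\quad
I(a,b):=\sum_{i,j\ge1}\frac{\ind{a_i=b_j}}{i+j}\ge0 .
\end{equation}

An \emph{up-crossing} of \emph{span} $A\ge1$ is a walk that stays in $[0,A]$ and ends at $A$. Its reflection is a \emph{down-crossing}. An up-crossing contains an up-crossing of each subinterval of $[0,A]$ with integer ends. A walk is \emph{positive} if $\omega_i>0$ for all $i\ge1$, and a \emph{bridge} is a positive up-crossing. Adding an initial up-step is a bijection from up-crossings of span $A$ to bridges of span $A+1$, and it multiplies the weight by $1/\mu\ge1/2$.

Weights multiply exactly when bridges are concatenated. Each bridge factorizes uniquely into \emph{irreducible} bridges, and a bridge of span $A$ is irreducible if and only if it crosses each edge $\{y,y+1\}$, $1\le y<A$, more than once.

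We use the decomposition of Hammersley and Welsh~\cite{hw}. Reflect a non-empty walk, if necessary, so that it reaches its minimum before its maximum. Let $i$ be the first time at the minimum and $j$ the last time at the maximum. Then $\omega[i,j]$ is an up-crossing, which we call the \emph{core}. The reversal of $\omega[0,i]$ and the reflection of $\omega[j,n]$ are positive walks, which we call the \emph{tails}. A positive walk with maximum $A\ge1$ splits, at its last visit to $A$, into a bridge of span $A$ and the reflection of a positive walk with maximum less than $A$. So a tail is a concatenation of alternately reflected bridges with strictly decreasing spans.

The next statement is the analogue of Kesten's identity~\cite{kesten}.

\begin{lemma}
\label{lem:kesten}
The set of irreducible bridges has weight $1$.
\end{lemma}
\begin{proof}
Let $\Pi(z)$ be the sum of $z^{|\omega|}w(\omega)$ over irreducible bridges. For $z<1$ the same sum over all walks is finite, so $\sum_k\Pi(z)^k<\infty$. Hence $\Pi(1)\le1$. Let $c_A$ be the weight of the up-crossings of span $A$. By~\eqref{eq:fekete}, \eqref{eq:concat} and the decomposition above,
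\[
\infty=\sum_\omega w(\omega)\le1+2\Bigl(\sum_{A\ge1}c_A\Bigr)\prod_{A\ge1}(1+c_A)^2 .
\]
Thus $\sum_Ac_A=\infty$, which excludes $\Pi(1)<1$.
\end{proof}

Under $\P$, let $\Gamma,\Gamma_1,\Gamma_2,\dots$ be independent irreducible bridges with law $w$, with lengths $T,T_1,\dots$ and spans $X,X_1,\dots$. Note that $1\le X\le T$ and $\P(T=1)=1/\mu\in(0,1)$. For a bridge $\gamma$,
\begin{equation}
\label{eq:renewal}
w(\gamma)=\P(\gamma=\Gamma_1\cdots\Gamma_k\text{ for some }k).
\end{equation}
Therefore the bridges of a given span, or of a given length, have weight at most $1$. The corresponding up-crossings have weight at most $2$.

\subsection{Bounds on local times and on the partition function}

Let $e^{\Phi(n)}$ be the weight of the walks of length at most $n$. By~\eqref{eq:fekete}, $\Phi(n)\ge\log(n+1)$. The aim of this section is the following bound.

\begin{proposition}
\label{prop:Phi}
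As $n\to\infty$, $\Phi(n)=n^{o(1)}$.
\end{proposition}

We first bound local times in terms of $\Phi$, and then bound $\Phi$ in terms of local times. Combining the two bounds contracts the growth exponent of $\Phi$.

\begin{lemma}
\label{lem:q}
There is a constant $C_1$ such that, for $n\ge2$, $1\le m\le n$ and $Y\ge\Phi(n)$,
\[
w\{\omega:|\omega|=m,\ q(\omega)>C_1mY\log n\}\le e^{-3Y}.
\]
\end{lemma}
\begin{proof}
For $L\in\{1,2,4,\dots\}$ with $L<m$, let $q_L$ count the pairs $1\le i<j\le m$ with $\omega_i=\omega_j$ and $L<j-i\le2L$. Then $q=m+2\sum_Lq_L$. Cut $[0,m]$ into at most $2m/L$ intervals of length at most $L$. No pair counted by $q_L$ lies in a single interval. So $w(\omega)$ is at most $e^{-\beta q_L/(2L)}$ times the product of the weights of the segments, and
\[
w\{|\omega|=m,\ q_L>12mY/\beta\}\le\exp\Bigl(\frac{2m}L\Phi(n)-\frac{6m}LY\Bigr)\le e^{-4Y}.
\]
The number of values of $L$ is at most $3\log n$, and also at most $n\le e^Y$.
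\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Phi}]
Fix $\theta\in(0,1)$, take $n$ large, and set
\[
n':=\lceil2n^{1-\theta}\rceil,\qquad Y_0:=\Phi(n),\qquad Y_1:=\Phi(n')+4\log n\le5Y_0.
\]
Write $J(a):=I(a,a)$. Since $(i+j)^{-1}=\int_0^\infty e^{-si}e^{-sj}\,\ud s$, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:CS}
\sum_{i,j\ge1}\frac{\ind{a_i=b_j+y}}{i+j}\le\sqrt{J(a)J(b)},\text{ for all }y\in\Z.
\end{equation}
Also $J(a)\le\sum_L(2/L)\,q(a[0,\min(L,|a|)])$, where $L$ runs over the powers of $2$ below $2|a|$. Call $a$ \emph{$Y$-regular} if $J(a)$ and $J(\bar a)$ are at most $10C_1Y\log^2n$. Apply Lemma~\ref{lem:q} to every initial segment of $a$ and of $\bar a$. It shows that the walks of length at most $n$ which are not $Y_0$-regular have weight at most $2ne^{-3Y_0}e^{\Phi(n)}\le1$. In the same way, the walks of length at most $n'$ which are not $Y_1$-regular have weight at most $2e^{-Y_1}\le2n^{-4}$.

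Let $W\le2n$ be a power of $2$. Consider the walks of length at most $n$ that consist of $k\ge0$ crossings, alternately up and down, with decreasing spans in $(W/2,W]$. They have range at most $W$. Let $\Xi_W$ be their weight. Grouping the bridges in each tail according to their spans, we get
\begin{equation}
\label{eq:groups}
e^{\Phi(n)}\le1+4n\prod_W\Xi_W^2 .
\end{equation}
Let $\cG$ be the set of up-crossings with span in $(W/2,W]$ and length at most $n'$. There are two cases.

Suppose that $w(\cG)\le n^{-3}$. The up-crossings with span in $(W/2,W]$ have weight at most $4n$. If $k>n^\theta$, then at least half of the $k$ crossings have length at most $n'$. Hence
\[
\Xi_W\le\sum_{k\le n^\theta}(4n)^k+\sum_{k>n^\theta}2^k(4n\cdot n^{-3})^{k/2}\le\exp(Cn^\theta\log n).
\]

Suppose instead that $w(\cG)>n^{-3}$. Then the $Y_1$-regular members of $\cG$ have weight at least $n^{-3}/2$. Take four of them, $\gamma_1,\dots,\gamma_4$, and a $Y_0$-regular walk $\omega$ with length at most $n$ and range at most $W$. The concatenation $\gamma_1\gamma_2\omega\gamma_3\gamma_4$ is an up-crossing of length at most $5n$. By~\eqref{eq:CS}, the energy between any two of its five parts is at most $C\sqrt{Y_0Y_1}\log^2n$. Each up-crossing arises in at most $(5n)^4$ ways, and the up-crossings of length at most $5n$ have weight at most $10n$. Therefore
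\[
\Xi_W\le1+10n(5n)^4(2n^3)^4\exp\bigl(C\sqrt{Y_0Y_1}\log^2n\bigr).
\]

Inserting the two bounds in~\eqref{eq:groups} gives $Y_0\le Cn^\theta\log^2n+C\sqrt{Y_0Y_1}\log^3n$, and so
\[
\Phi(n)\le C n^\theta\log^2n+C\bigl(\Phi(n')+\log n\bigr)\log^6n .
\]
Thus $\chi:=\limsup_n\log\Phi(n)/\log n$, which lies in $[0,1]$, satisfies $\chi\le\max(\theta,(1-\theta)\chi)$. It follows that $\chi\le\theta$, and $\theta$ was arbitrary.
\end{proof}

\begin{corollary}
\label{cor:apriori}
Fix $\eps>0$ and $K\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The walks of length $m$ with $q(\omega)>m^{1+\eps}$ are negligible in $m$.
\item The walks with range at most $A$ and length more than $A^{1+\eps}$ are negligible in $A$.
\item Let $\cB_{A,y}$, $y\in\Z$, be sets of walks such that $\sup_yw(\cB_{A,y})$ is negligible in $A$. Then the walks $\omega$ of range at most $A^K$ that have a segment $\omega[i,j]\in\cB_{A,\omega_i}$ are negligible in $A$. The bound depends on the sets only through $\sup_yw(\cB_{A,y})$.
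\end{enumerate}
\end{corollary}
\begin{proof}
For (a), use Lemma~\ref{lem:q} with $n=m$ and $Y=m^{\eps/2}$. A walk of length $m$ and range at most $A$ has $q\ge m^2/(A+1)$, so (b) follows by summing (a), with a smaller $\eps$, over $m$. In (c) we may, by (b), restrict to lengths at most $A^{2K}$. Cutting at $i$ and $j$ then gives the bound $e^{2\Phi(A^{2K})}\sup_yw(\cB_{A,y})$.
\end{proof}

\section{The cost of a fold}
\label{sec:fold}

Call $\Lambda>0$ \emph{admissible} if the up-crossings of span $A$ and length less than $\Lambda A$ are negligible in $A$. Define
\[
\rho:=\sup\{\Lambda:\Lambda\text{ is admissible}\}\in[1,\infty].
\]
Every $\Lambda\in(0,\rho)$ is admissible. The quantity $\rho$ takes the place of $1/v$ until we know that a speed exists. The main result of this section is the following form of~\eqref{eq:heuristic}.

\begin{proposition}
\label{prop:fold}
Fix $\kappa\in(0,\beta\rho/2)$ and $K\ge1$. The sum of $w(a)w(b)$, over the pairs of up-crossings $a,b$ with spans in $[A,A^K]$ and $\beta I(a,b)<\kappa\log A$, is negligible in $A$.
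\end{proposition}

\subsection{Zigzags}

Following Duminil-Copin and Hammond~\cite{dch}, a \emph{zigzag} of an up-crossing $\omega$ of length $n$ is a pair of times $i<j$ with
\[
\omega_i=\max_{k\le j}\omega_k>\min_{k\ge i}\omega_k=\omega_j .
\]
Its \emph{interval} is $[\omega_j,\omega_i]$ and its \emph{size} is $\omega_i-\omega_j$. The segment $\omega[i,j]$ is a down-crossing, while $\omega[0,i]$ and $\omega[j,n]$ are up-crossings, each of which crosses the interval. Any edge $\{y,y+1\}$ that is crossed more than once lies in the interval of a zigzag. To see this, maximize $\omega_i-\omega_j$ over the pairs $i<j$ with $\omega_j\le y<\omega_i$.

Call an irreducible bridge of span $S$ \emph{covered} if all but at most $S^{1/2}$ of the edges in $[0,S]$ lie in intervals of zigzags of size at least $S^{1/10}$. The next proof adapts the multi-valued unfolding of~\cite{dch}.

\begin{lemma}
\label{lem:covered}
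The irreducible bridges of span $S$ that are not covered are negligible in $S$.
\end{lemma}
\begin{proof}
Take $S$ large, and set $B:=S^{1/10}$, $N:=\lfloor S^{1/3}\rfloor$ and $m:=\lfloor S^{1/10}\rfloor$. Let $\omega$ belong to the set $\cB$ in question. Then at least $S^{1/2}-1$ edges lie in intervals of zigzags of size less than $B$. So we can fix $N$ such zigzags with disjoint intervals. They are also disjoint in time, and they occur in the order of their intervals.

Choose $m$ of them. These cut $\omega$ into $2m+1$ crossings, alternately up and down. Reflect the down-crossings, and insert an up-step at each of the $2m$ junctions. The result is a bridge $\omega'$ of span at most $2S$, and $w(\omega')\ge4^{-m}w(\omega)$.

An edge outside the $m$ chosen intervals is used by only one of the $2m+1$ crossings. Unless it is $\{0,1\}$, that crossing uses it more than once. Hence $\omega'$ crosses at most $1+2m+3Bm\le6Bm$ edges exactly once. The $2m$ inserted edges are among these, and together with $\omega'$ they determine $\omega$ and the choice of zigzags. So each $\omega'$ arises in at most $\binom{\lfloor6Bm\rfloor}{2m}\le(3eB)^{2m}$ ways, and
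\[
\binom Nm w(\cB)\le 2S\cdot4^m(3eB)^{2m}.
\]
Thus $w(\cB)\le2S(36e^2B^2m/N)^m$, which is negligible because $B^2m/N\to0$.
\end{proof}

We will use a geometric property of covered bridges. Let $S$ be large, set $S':=\lfloor S^{1/20}\rfloor$, and call the intervals $[kS',(k+1)S']\subseteq[0,S]$ \emph{blocks}. A minimal subfamily of the intervals of the zigzags of size at least $S^{1/10}$, with the same union, contains each edge at most twice. It therefore has at most $2S^{9/10}$ members. Each member is tiled by blocks, up to $2S'$ edges. Hence a covered bridge of span $S$ has the following property.
\begin{equation}
\label{eq:blocks}
\parbox{0.82\textwidth}{All but at most $5S^{19/20}$ edges of $[0,S]$ lie in blocks that are traversed by two up-crossings occupying disjoint time intervals.}
\end{equation}

\subsection{Overlap with a given profile}

The next lemma says that a crossing cannot arrange to be fast on a prescribed set of sites.

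\begin{lemma}
\label{lem:overlap}
For every $\Lambda\in(0,\rho)$ there exists $\eta\in(0,1)$ with the following property. For all large $A$ and all $h:\Z\to[0,1]$, the up-crossings $\gamma$ of span $A$ that violate
\begin{equation}
\label{eq:overlap}
\sum_{y=1}^Ah(y)\ell_\gamma(y)\ge\Lambda\sum_{y=1}^Ah(y)-A^{1-\eta}
\end{equation}
have weight at most $\exp(-A^\eta)$.
\end{lemma}
\begin{proof}
The statement is trivial for $\Lambda\le1$. So it suffices to assume it for some $\Lambda_0$, with exponent $\eta_0$, and to deduce it for any $\Lambda<\rho$ with $\Lambda\le2\Lambda_0$. By adding an initial step, we may suppose that $\gamma$ is a bridge, and then use~\eqref{eq:renewal}. All bounds below are uniform in $h$. Set $r:=\lfloor A^{1/100}\rfloor$ and $N:=\lfloor A^{1/10}\rfloor$.

Parse the sequence $\Gamma_1,\Gamma_2,\dots$ as follows. First comes a maximal run of $R_1\ge0$ one-step bridges. The first \emph{chunk} starts with the next bridge, and ends as soon as its total span is at least $r^2$. Then comes a maximal run of $R_2\ge0$ one-step bridges, then the second chunk, and so on. The $R_i$ are i.i.d.\ geometric variables, independent of the chunks. Write $L_i$ for the span of the $i$th chunk and $\ell_i$ for its local times. The chunk starts at $z_i:=\sum_{k\le i}R_k+\sum_{k<i}L_k$.

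The bridge $\gamma$ consists of at most $A/r^2$ complete chunks, the adjacent runs, and a remainder of span less than $r^2$. Outside a negligible event, these runs have total length at most $A/r$. So it is enough to show that, for some $\eta>0$ and outside a negligible event, the sum over the complete chunks of
\[
\Delta_i:=\sum_{y=1}^{L_i}h(z_i+y)\bigl(\ell_i(y)-\Lambda\bigr)
\]
is at least $-CA^{1-\eta}$. Call a chunk \emph{long} if $L_i>A^{1/2}$, and \emph{short} otherwise.

\smallskip
\emph{Long chunks.} A long chunk consists of a part of span less than $r^2$, followed by one irreducible bridge of span $S\ge A^{1/2}/2$. By Lemma~\ref{lem:covered} and Corollary~\ref{cor:apriori}(c), we may assume that all these irreducible bridges are covered. By Corollary~\ref{cor:apriori}(c), we may also assume that every segment of $\gamma$ which is an up-crossing of span at least $A^{1/50}$ satisfies~\eqref{eq:overlap}, with $\Lambda_0$, $\eta_0$ and the appropriate translate of $h$. Apply this to both crossings of each block in~\eqref{eq:blocks}. Since $2\Lambda_0\ge\Lambda$, we obtain
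\[
\Delta_i\ge-C\bigl(r^2+S^{19/20}+S(S')^{-\eta_0}\bigr)\ge-CL_iA^{-\eta_0/50}.
\]
As $\sum_iL_i\le A$, this is sufficient.

\smallskip
\emph{Short chunks.} Call a chunk \emph{slow} if $\ell_i$ sums to at least $\Lambda r$ over any $r$ consecutive sites of $\{1,\dots,L_i\}$. Some number larger than $\Lambda$ is admissible. So by Corollary~\ref{cor:apriori}(c), applied to up-crossings of span $r-1$, we may assume that every complete chunk of $\gamma$ is slow. If the $i$th chunk is short and slow, define
\[
g_i(y):=\min(\ell_i(y),\Lambda r)-\Lambda,\qquad \xi_i:=\sum_{y=1}^{L_i}h(z_i+y)g_i(y)\le\Delta_i .
\]
Then $|g_i|\le\Lambda r$, and $g_i$ has a non-negative sum over any $r$ consecutive sites. For all other chunks, put $\xi_i:=0$.

Condition on all the chunks, so that only the $R_i$ are random. Let $i_*$ be the largest index with $\sum_{i\le i_*}L_i\le A$. The law of a sum of $N$ of the $R_i$ is unimodal, with largest atom $O(N^{-1/2})$. Hence, for $i>N$, the function
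\[
y\mapsto\E\bigl(h(z_i+y)\mid R_1,\dots,R_{i-N}\bigr)\in[0,1]
\]
has Lipschitz constant $O(N^{-1/2})$. Split $\{1,\dots,L_i\}$ into groups of $r$ consecutive sites and a shorter remainder. This gives
\[
\E(\xi_i\mid R_1,\dots,R_{i-N})\ge-CL_ir^2N^{-1/2}-\Lambda r\ge-CL_i/r .
\]
Along each residue class of $i$ modulo $N$, the variables $\xi_i-\E(\xi_i\mid R_1,\dots,R_{i-N})$ are martingale differences, bounded by $2\Lambda rL_i\ind{L_i\le A^{1/2}}$. The squares of these bounds, for $i\le i_*$, sum to at most $Cr^2A^{3/2}$. By the maximal Azuma--Hoeffding inequality, all $N$ martingales stay above $-A^{4/5}$ up to index $i_*$, except with probability at most $N\exp(-cA^{2/25})$. Finally, $\xi_i\ge-\Lambda A^{1/2}$ for $i\le N$. So, outside a negligible event,
\[
\min_{k\le i_*}\sum_{i\le k}\xi_i\ge-CA/r-NA^{4/5}-\Lambda NA^{1/2}\ge-CA^{99/100}.\qedhere
\]
\end{proof}

\subsection{The fold estimate}

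\begin{proof}[Proof of Proposition~\ref{prop:fold}]
Choose $\Lambda<\rho$ and $\eps>0$ with $(1-\eps)\beta\Lambda/2>\kappa$, and let $\eta$ be given by Lemma~\ref{lem:overlap}. By Corollary~\ref{cor:apriori}(a),(c) and Lemma~\ref{lem:overlap}, outside a negligible set of pairs $(a,b)$ the following two statements hold, and so do the same statements with $a$ and $b$ exchanged.
\begin{enumerate}[label=(\roman*)]
\item For $A^\eps/2\le i\le A$, we have $q(a[0,i])\le i^{1+\eta/8}$.
\item For $i\le A$ and $A^{\eps/2}\le x\le A$, the part of $b$ up to its first visit to $x$ satisfies~\eqref{eq:overlap} with $h=\min(x^{-\eta/2}\ell_{a[0,i]},1)$.
\end{enumerate}
For (ii), we fix $a$, take a union bound over $i$ and $x$, and then sum over $a$.

Let $M(t)$ count the pairs $i,j\ge1$ with $i+j\le t$ and $a_i=b_j$. Take an integer $t\in[A^\eps,A]$. Advance $a$ and $b$ one step at a time, always moving a walk whose running maximum is the smaller. After $t$ moves we have times $i,j$ with $i+j=t$, such that the maxima of $a[0,i]$ and $b[0,j]$ differ by at most $1$. By symmetry, suppose that $i\ge t/2$. Let $x$ be the maximum of $b[0,j]$, and write $\ell:=\ell_{a[0,i]}$.

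Since $\ell$ is supported on $[0,x+1]$, (i) and the Cauchy--Schwarz inequality give $i^{1-\eta/8}-2\le x\le i+1$. It also follows from (i) that the sites $0$ and $x+1$, and the sites with $\ell(y)>x^{\eta/2}$, carry total local time at most $2i^{1/2+\eta/16}+i^{1+\eta/8}x^{-\eta/2}=o(i)$. Hence, by (ii),
\[
M(t)\ge\sum_{y=1}^x\ell(y)\ell_{b[0,j]}(y)\ge\Lambda\sum_{y=1}^x\min\bigl(\ell(y),x^{\eta/2}\bigr)-x^{1-\eta/2}\ge(\Lambda-o(1))\frac t2,
\]
uniformly in $t$. For large $A$, we conclude that
\[
\beta I(a,b)=\beta\sum_{t\ge1}\frac{M(t)}{t(t+1)}\ge(1-\eps)\Bigl(\frac{\beta\Lambda}2-o(1)\Bigr)\log A\ge\kappa\log A.\qedhere
\]
\end{proof}

Let $N_A(\omega)$ be the number of zigzags of size $A$ in an up-crossing $\omega$.

\begin{corollary}
\label{cor:zigzag}
Fix $\kappa\in(0,\beta\rho/2)$. Whenever $S^{1/20}\le A\le S$, the sum of $w(\omega)N_A(\omega)$ over the up-crossings of span $S$ is at most $CSA^{-2\kappa}$.
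\end{corollary}
\begin{proof}
A zigzag of size $A$ cuts $\omega$ into three crossings. Their spans lie in $[A,A^{20}]$, and they are determined by the interval of the zigzag, for which there are at most $S$ choices. Apply~\eqref{eq:concat} and Proposition~\ref{prop:fold} at both junctions. Each choice contributes at most $8A^{-2\kappa}$, plus a term that is negligible in $A$.
\end{proof}

\section{The speed}
\label{sec:speed}

\subsection{Positivity}

\begin{proposition}
\label{prop:mean}
We have $\E T<\infty$. The ratio $v:=\E X/\E T\in(0,1)$ satisfies $1/v\le\rho$, and
\begin{equation}
\label{eq:tail-slow}
\E\bigl[T(X/v-T)^+\bigr]<\infty .
\end{equation}
\end{proposition}
\begin{proof}
Combining Lemma~\ref{lem:covered}, property~\eqref{eq:blocks}, Corollary~\ref{cor:apriori}(c) and the definition of $\rho$, we see that
\begin{equation}
\label{eq:double}
\P(X=S,\ T<\Lambda S)\text{ is negligible in }S,\text{ for every }\Lambda<2\rho .
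\end{equation}

Suppose first that $\rho=\infty$. A covered bridge of large span $S$ has a zigzag of size at least $S^{1/10}$. By Lemma~\ref{lem:covered} and Corollary~\ref{cor:zigzag}, in which $\kappa$ is now arbitrary, $\P(X=S)$ decays faster than any power of $S$. Corollary~\ref{cor:apriori}(b) then gives $\E T<\infty$.

Suppose next that $\rho<\infty$, and take $\rho<\Lambda<\Lambda'<2\rho$. By~\eqref{eq:double}, the negative part of $T-\Lambda'X$ is integrable. Assume, for a contradiction, that $\E(T-\Lambda'X)>0$. Choose a constant $K$ with $\E\min(T-\Lambda'X,K)>0$, and let
\[
\zeta_i:=\max\bigl(\min(T_i-\Lambda'X_i,K),-A^{1/4}\bigr).
\]
Then $\E\zeta_i>0$. By~\eqref{eq:double}, outside an event that is negligible in $A$, we have $\zeta_i\le T_i-\Lambda'X_i$ for all $i\le A$. In that case, a bridge $\Gamma_1\cdots\Gamma_k$ of span $A$ and length less than $\Lambda A$ has $k\le A$ and $\sum_{i\le k}\zeta_i\le-(\Lambda'-\Lambda)A$. By Hoeffding's inequality, this has negligible probability. Adding an initial step to an up-crossing, we conclude that $\Lambda$ is admissible, which contradicts $\Lambda>\rho$.

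So $T-\Lambda'X$ is integrable, with non-positive mean, for every $\Lambda'\in(\rho,2\rho)$. Using two values of $\Lambda'$ shows that $X$ and $T$ are integrable. Letting $\Lambda'\downarrow\rho$ gives $\E T\le\rho\E X$.

In both cases $1/v\le\rho$, and~\eqref{eq:tail-slow} follows from~\eqref{eq:double} with $\Lambda=1/v$. Finally, $v<1$ because $T>X$ whenever $T>1$.
\end{proof}

\subsection{The upper bound}

We now show that $\E X$ could not be finite if folds were too cheap.

\begin{proposition}
\label{prop:strict}
We have $\E X^r=\infty$ for every $r\ge\max(0,\beta/v-1)$. Consequently $v<\beta/2$.
\end{proposition}
\begin{proof}
Take three independent copies $(\Gamma_k)$, $(\Gamma'_k)$, $(\Gamma''_k)$ of the i.i.d.\ sequence, and an integer $N\ge1$. Let $M:=\Gamma_1\cdots\Gamma_N$, and let $A\ge N$ be its span. Let $U:=\Gamma'_k\cdots\Gamma'_2\Gamma'_1$, where $k$ is minimal such that the span $x$ of $U$ exceeds $A$. Let $V:=\Gamma''_1\cdots\Gamma''_l$, where $l$ is minimal such that the span of $V$ is at least $A$. Consider the folded bridge $\omega:=U(-M)V$.

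This bridge is irreducible. Indeed, the edges in $[x-A,x]$ are crossed at least three times. By the minimality of $k$ and $l$, every other edge except $\{0,1\}$ is a non-initial edge of $\Gamma'_k$ or of $\Gamma''_l$.

Let $E_N$ be the event that $k,l\le2N$ and that the first $2N$ bridges of each sequence have length less than $N$. On $E_N$, the maximum of $\omega_i-\omega_j$ over $i<j$ equals $A$, and it is attained only when $\omega_i=x$. The part $V$ starts at the last visit to $x-A$, and $U$ ends at the last visit to $x$ before that. So $\omega$ determines $U$, $M$, $V$ and $N$. Write $F_N$ for the difference between $H(\omega)$ and $H(U)+H(M)+H(V)$. By~\eqref{eq:renewal},
\begin{equation}
\label{eq:moment-lower}
\E X^r\ge\sum_{N\ge1}N^r\,\E\bigl[e^{-\beta F_N};E_N\bigr].
\end{equation}

We next bound the mean of $F_N$. At each of the two tips we see, up to reflection, two arms which on $E_N$ are initial segments of independent concatenations of $2N$ copies of $\Gamma$, or of $-\bar\Gamma$. By~\eqref{eq:tail-slow} and Lemma~\ref{lem:fourier}(b), each tip contributes at most $(2v)^{-1}\log N+C$ to $\E[F_N;E_N]$. Visits by $U$ and by $V$ are at least $N$ steps apart, so by Lemma~\ref{lem:fourier}(a) their interaction contributes at most $2(\E T)^2$. Thus
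\[
\E[F_N;E_N]\le v^{-1}\log N+C .
\]

Let $\eps_N:=1-\P(E_N)$. Spitzer's theorem~\cite{spitzer} states that the partial sums $S_n$ of i.i.d.\ variables with mean zero satisfy $\sum_nn^{-1}\P(|S_n|>\eps n)<\infty$ for every $\eps>0$. Together with $\E T<\infty$, it gives $\sum_N\eps_N/N<\infty$. Let $\cN$ be the set of $N\ge8$ with $\eps_N\le1/\log N$. The series $\sum1/(N\log N)$ diverges, but it converges over the $N\ge8$ outside $\cN$. Hence $\sum_{N\in\cN}1/N=\infty$. For $N\in\cN$, Jensen's inequality gives
\[
\E\bigl[e^{-\beta F_N};E_N\bigr]\ge(1-\eps_N)\exp\Bigl(-\frac{\beta\,\E[F_N;E_N]}{1-\eps_N}\Bigr)\ge cN^{-\beta/v}.
\]
So the series in~\eqref{eq:moment-lower} diverges when $r\ge\beta/v-1$. Since $\E X<\infty$, we must have $\beta/v>2$.
\end{proof}

\subsection{Proof of the main theorem}
\label{sec:proof}

By Propositions~\ref{prop:mean} and~\ref{prop:strict}, we have $\beta\rho/2\ge\beta/(2v)>1$. Fix $\kappa\in(1,\beta\rho/2)$.

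\begin{lemma}
\label{lem:moment}
There exists $\alpha\in(0,1)$ such that $\E T^{1+\alpha}<\infty$.
\end{lemma}
\begin{proof}
Since $\E X<\infty$ and $\P(X=1)>0$, the renewal theorem shows that the bridges of any given span have weight at least some $c>0$. For large $L$, let $\pi_L$ be the probability that $\Gamma$ is covered and $L\le X\le2L$. Form a bridge $\omega$ of span $4L$ from a bridge of span at most $L$, a covered irreducible bridge with span in $[L,2L]$, and a further bridge. Each $\omega$ arises at most four times, so the bridges so formed have weight at least $cL\pi_L$. Each of them satisfies $\sum_{A\ge L^{1/10}}AN_A(\omega)\ge L/2$. By Corollary~\ref{cor:zigzag},
\[
cL^2\pi_L\le CL\sum_{A\ge L^{1/10}}A^{1-2\kappa}\le CL^{1-(\kappa-1)/5}.
\]
With Lemma~\ref{lem:covered}, this yields $\P(X\ge L)=O(L^{-1-(\kappa-1)/5})$. Corollary~\ref{cor:apriori}(b), with $\eps$ small, completes the proof.
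\end{proof}

Let $D(A)$ be the weight of the positive walks with maximum $A$, so that $D(0)=1$.

\begin{lemma}
\label{lem:tails}
For every $\theta\in(0,1)$, we have $D(A)\le C(1+A)^\theta$.
\end{lemma}
\begin{proof}
Split a positive walk with maximum $A$ into a bridge $\gamma$ of span $A$ and a reflected positive walk with maximum $A'<A$. This gives $D(A)\le\sum_{A'<A}D(A')$, so that $D$ is finite. When $A'\ge A^{\theta/2}$, Proposition~\ref{prop:fold} applies to the fold between $\gamma$ and the next bridge, which has span $A'$. Hence
\[
D(A)\le\sum_{A'<A^{\theta/2}}D(A')+\sum_{A^{\theta/2}\le A'<A}(A')^{-\kappa}D(A')+\delta_A\sum_{A'<A}D(A'),
\]
where $\delta_A$, the weight of the exceptional pairs, is negligible in $A$. Let $m_A$ be the maximum of $(1+A')^{-\theta}D(A')$ over $A'<A$. Since $\kappa>1$ and $\theta<1$, the right-hand side is at most $m_A\cdot o(A^\theta)$. So $m_{A+1}=m_A$ for all large $A$.
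\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound~\eqref{eq:speed-bound} is part of Proposition~\ref{prop:strict}. Fix $\theta>0$ with $2\theta<\alpha$ and $3\theta<\kappa-1$. Define $f(A):=1$ for $A<n^{\theta/2}$, and $f(A):=A^{-\kappa}$ otherwise.

Decompose a walk $\omega$ of length $n$ into its core $\gamma$ and its tails $\tau_1,\tau_2$, with maxima $A_1,A_2$. The span of $\gamma$ lies between $\max(A_1,A_2)$ and $n$. If $A_k\ge n^{\theta/2}$, apply Proposition~\ref{prop:fold} to the fold between $\gamma$ and the first bridge of $\tau_k$. By Proposition~\ref{prop:Phi}, the walks in which this pair is exceptional are negligible in $n$. All the other walks satisfy
\begin{equation}
\label{eq:factor}
w(\omega)\le w(\gamma)\,f(A_1)w(\tau_1)\,f(A_2)w(\tau_2).
\end{equation}
The tails determine the length of $\gamma$, so the possible cores have weight at most $2$. By Lemma~\ref{lem:tails},
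\[
\sum_{A\ge0}f(A)D(A)\le Cn^\theta,\qquad\sum_{A\ge\sqrt n}f(A)D(A)\le Cn^{(1+\theta-\kappa)/2}.
\]
The first bound gives $Z_n\le Cn^{2\theta}\mu^n$. Since $\theta$ can be arbitrarily small, $Z_n=\mu^nn^{o(1)}$.

The two bounds also show that the walks with $\max(A_1,A_2)\ge\sqrt n$ have weight $O(n^{(1+3\theta-\kappa)/2})$. Among the remaining walks, those having a tail of length more than $n^{3/4}$ are negligible, by Corollary~\ref{cor:apriori}(b),(c).

It remains to control the core. Fix $m\le n$. By~\eqref{eq:renewal}, for large $n$, the up-crossings $\gamma$ of length $m$ with $\max_k|\gamma_k-vk|>\eps n/2$ have weight at most
\[
2\,\P\Bigl(\max_{k\le n+1}\Bigl|\sum_{i\le k}(X_i-vT_i)\Bigr|>\frac{\eps n}8\Bigr)+2(n+1)\,\P\Bigl(T>\frac{\eps n}8\Bigr).
\]
The von Bahr--Esseen inequality~\cite{vbe} states that $\E|\sum_i\xi_i|^r\le2\sum_i\E|\xi_i|^r$ for independent centred $\xi_i$ and $1\le r\le2$. With Doob's inequality and Lemma~\ref{lem:moment}, it shows that the last display is $O(n^{-\alpha})$. By~\eqref{eq:factor}, the walks with such a core have weight $O(n^{2\theta-\alpha})$.

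For large $n$, every walk not yet excluded satisfies $\max_k|\omega_k-\sigma vk|\le\eps n$ for some $\sigma\in\{-1,1\}$. By~\eqref{eq:fekete}, $\Q_n(\omega)\le w(\omega)$, and~\eqref{eq:lln} follows.
\end{proof}

\subsection{Slower decay}
\label{sec:slower}

We finally justify Remark~\ref{rems:main}(i). Let $0\le p<1$, so that the denominator in~\eqref{eq:concat} becomes $(i+j)^p$. In this case the fold estimate is deterministic. Let $a,b$ be up-crossings with spans at least $A$. For each odd $i\le A$, one of the two walks is at the site $\min(a_i,b_i)\ge1$ at time $i$, and the other visits this site at a time in $[1,i]$. Hence
\[
I(a,b)\ge\sum_{i\le A,\ i\text{ odd}}(2i)^{-p}\ge cA^{1-p}.
\]
So the conclusion of Proposition~\ref{prop:fold} holds for every $\kappa$. Moreover, the decomposition into core and tails gives $e^{\Phi(n)}\le Cn\prod_A(1+e^{-cA^{1-p}})^2$, which replaces Proposition~\ref{prop:Phi}.

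The proofs of Lemmas~\ref{lem:kesten}, \ref{lem:q} and~\ref{lem:covered}, and of Corollaries~\ref{cor:apriori} and~\ref{cor:zigzag}, are unchanged. As in the case $\rho=\infty$ of Proposition~\ref{prop:mean}, it follows that $T$ has moments of all orders. Lemma~\ref{lem:tails} and the proof of~\eqref{eq:lln} then apply as written.

\appendix
\section{The mean energy of two renewal paths}
\label{sec:appendix}

Let $(T,X)$ be positive integer random variables with $X\le T$, $\E T<\infty$ and $\P(T=1)>0$. Set $v:=\E X/\E T$, and assume~\eqref{eq:tail-slow}. By a \emph{renewal path} we mean the concatenation of $2N$ i.i.d.\ walks, each having length and endpoint distributed as $(T,X)$.

\begin{lemma}
\label{lem:fourier}
Let $a$ and $b$ be independent renewal paths, possibly with different laws.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $y\in\Z$, we have $\sum_{i,j\ge1}\P(a_i=b_j+y)\le2N(\E T)^2$.
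\item We have $\E I(a,b)\le(2v)^{-1}\log N+C$, where $C$ does not depend on $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\ge0$, let $G_s^a(x):=\sum_{i\ge1}e^{-si}\P(a_i=x)$. The pieces of $a$ start at distinct sites, and each piece is independent of its starting site. Hence $\|G^a_0\|_\infty\le\E T$. Also $\|G^a_0\|_1=2N\E T$, and the same holds for $b$. This proves (a), and it shows that $\int_0^{1/N}\|G_s^a\|_2^2\,\ud s\le C$. The integral over $s\ge1$ is bounded too, since $\|G^a_s\|_2\le\sum_{i\ge1}e^{-si}$. Now
\[
\E I(a,b)=\int_0^\infty\sum_xG^a_s(x)G^b_s(x)\,\ud s\le\frac12\int_0^\infty\bigl(\|G^a_s\|_2^2+\|G^b_s\|_2^2\bigr)\,\ud s .
\]
Let $G_s\ge G_s^a$ be the corresponding function for an infinite concatenation. It suffices to prove that
\begin{equation}
\label{eq:goal}
\int_{1/N}^1\|G_s\|_2^2\,\ud s\le\frac{\log N}{2v}+C .
\end{equation}

For $0<s\le1$, put
\[
\varphi(s,\theta):=\E e^{-sT+\mathrm i\theta X},\qquad \lambda_s:=\E(1-e^{-sT}),\qquad m_s:=\E(Xe^{-sT})\ge m_1>0 .
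\]
The Fourier transform of $G_s$ is $1/(1-\varphi)$ times the contribution of one piece. That contribution has modulus at most $\E\sum_{k=1}^Te^{-sk}\le\lambda_s/s\le\E T$. By Parseval's identity,
\[
\|G_s\|_2^2\le\frac{\lambda_s^2}{s^2}\cdot\frac1{2\pi}\int_{-\pi}^\pi\frac{\ud\theta}{|1-\varphi(s,\theta)|^2}.
\]
Let $\delta(s,\theta):=\E[Xe^{-sX}\min(1,\theta^2X^2)]$. Using $\P(T=1)>0$, $T\ge X$, and the inequality $|u-\sin u|\le2|u|\min(1,u^2)$, we get
\[
\operatorname{Re}(1-\varphi)\ge\lambda_s+c(1-\cos\theta),\qquad|\operatorname{Im}\varphi|\ge|\theta|\bigl(m_s-2\delta(s,\theta)\bigr).
\]
By dominated convergence, there exists $\theta_0>0$ such that $\delta(s,\theta)\le m_1/4$ for all $s$ and all $|\theta|\le\theta_0$. For such $\theta$,
\[
\frac1{|1-\varphi|^2}\le\frac1{\lambda_s^2+m_s^2\theta^2}+\frac{C\delta(s,\theta)}{\theta^2},
\]
while $|1-\varphi|\ge c$ for $\theta_0\le|\theta|\le\pi$. Integrating over $\theta$, we obtain
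\begin{equation}
\label{eq:G-bound}
\|G_s\|_2^2\le\frac{\lambda_s}{2s^2m_s}+C\int_\R\frac{\delta(s,\theta)}{\theta^2}\,\ud\theta+C .
\end{equation}
By Fubini's theorem, $\int_0^\infty\!\int_\R\theta^{-2}\delta(s,\theta)\,\ud\theta\,\ud s=4\E X<\infty$.

For the first term in~\eqref{eq:G-bound}, write $\lambda_s/s=\E(Te^{-sT})+d_s$, where
\[
d_s:=s^{-1}\E\bigl(1-e^{-sT}-sTe^{-sT}\bigr)\ge0,\qquad\int_0^\infty\frac{d_s}s\,\ud s=\E T .
\]
Since $\E(X/v-T)=0$, assumption~\eqref{eq:tail-slow} gives
\[
\E(Te^{-sT})-\frac{m_s}v=\E\bigl[(X/v-T)(1-e^{-sT})\bigr]\le s\,\E\bigl[T(X/v-T)^+\bigr]\le Cs .
\]
So the first term in~\eqref{eq:G-bound} is at most $1/(2vs)+Cd_s/s+C$, and~\eqref{eq:goal} follows.
\end{proof}

\end{document}
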